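\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\title{A short proof of the strong edge and spectral stabilities\\ for $C_{2k+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $3\le r\le 2k$, and let $T_{n-r+1,2}\circ K_r$ be the bipartite Tur\'an graph on $n-r+1$ vertices with a clique $K_r$ attached at one vertex of its smaller part. Zou, Li and Peng proved that an $n$-vertex $C_{2k+1}$-free graph whose size or spectral radius exceeds that of $T_{n-r+1,2}\circ K_r$ consists of a bipartite graph and suspended graphs with at most $r-2$ further vertices. They also determined the equality cases. Their edge theorem requires $n\ge 100k$, and their spectral theorem requires $n\ge 712k$.

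We deduce both theorems from one statement about vertex-weighted graphs. Its short proof uses only the Erd\H{o}s--Gallai path theorem and Menger's theorem. Uniform weights give the edge theorem for $n\ge 100k$, and Perron weights give the spectral theorem in the larger range $n\ge 202k$.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$, $\chi(G)$ and $\lambda(G)$ for the number of edges, the chromatic number and the adjacency spectral radius of $G$. A graph is \emph{$C_{2k+1}$-free} if it has no cycle of length exactly $2k+1$. The balanced complete bipartite graph on $n$ vertices is denoted by $T_{n,2}$. F\"uredi and Gunderson \cite{FG} showed that $T_{n,2}$ has the largest size among $n$-vertex $C_{2k+1}$-free graphs when $k\ge2$ and $n\ge 4k-2$. This paper concerns the structure of the graphs that come close to $T_{n,2}$.

\subsection{Strong edge stability}

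To \emph{suspend} a graph on $B$ is to identify one of its vertices with a vertex of $B$. The suspended graph need not be connected.

\begin{defn*}
The family $\mathcal G_{n,r}$ consists of the $n$-vertex graphs that arise from a bipartite graph by suspending graphs with at most $r-2$ new vertices in total. Equivalently, $G\in\mathcal G_{n,r}$ if there is a set $S$ of at most $r-2$ vertices such that $G-S$ is bipartite and each component of $G[S]$ has at most one neighbor outside $S$.
\end{defn*}

Ren, Wang, Wang and Yang \cite{RWWY} proved that, for $3\le r\le 2k$ and $n\ge 318(r-2)^2k$, a $C_{2k+1}$-free graph satisfying (\ref{eq-edge}) below becomes bipartite after the removal of $r-2$ vertices. Yan and Peng \cite{YP} found the suspension structure for $r\le 2k-4$ and $n\ge 20(r+2)^2k$. Zou, Li and Peng then covered all $r\le 2k$ with a linear bound on $n$.

\begin{theorem}[Zou, Li and Peng {\cite[Theorem 1.3]{ZLP}}]\label{thm-edge}
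Let $k\ge2$, $3\le r\le 2k$ and $n\ge100k$. If an $n$-vertex $C_{2k+1}$-free graph $G$ satisfies
\begin{equation}\label{eq-edge}
e(G)\ge\left\lfloor\frac{(n-r+1)^2}{4}\right\rfloor+\binom r2,
\end{equation}
then either $G\in\mathcal G_{n,r}$, or $G$ is $T_{n-r+1,2}$ with a suspended $K_r$.
\end{theorem}

Wang and Zhao \cite{WZ} recently used this theorem to obtain stability results for the numbers of paths and even cycles.

\subsection{Strong spectral stability}

Nikiforov \cite{Nik} showed that $T_{n,2}$ also maximizes the spectral radius among $C_{2k+1}$-free graphs when $n$ is large. The non-bipartite problem was solved by Guo, Lin and Zhao \cite{GLZ} for $k=2$, and by Zhang and Zhao \cite{ZZ} for every fixed $k$ and large $n$.

For positive integers $a,b,s$, let $H(a,b,s)$ be $K_{a,b}$ with a clique $K_{s+1}$ suspended at a vertex of the part of size $a$. Put
\[
T_{n-r+1,2}\circ K_r:=H(a_0,b_0,r-1),\qquad
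a_0=\left\lfloor\frac{n-r+1}{2}\right\rfloor,\quad b_0=\left\lceil\frac{n-r+1}{2}\right\rceil .
\]
The next theorem was proved for $n\ge712k$ by Zou, Li and Peng \cite[Theorem 1.8]{ZLP}.

\begin{theorem}\label{thm-spec}
Let $k\ge2$, $3\le r\le 2k$ and $n\ge202k$. If an $n$-vertex $C_{2k+1}$-free graph $G$ satisfies $\lambda(G)\ge\lambda(T_{n-r+1,2}\circ K_r)$, then either $G\in\mathcal G_{n,r}$ or $G\cong T_{n-r+1,2}\circ K_r$.
\end{theorem}

Every member of $\mathcal G_{n,r}$ is $(r-1)$-colorable, since a $2$-coloring of $G-S$ forbids at most one color on each component of $G[S]$. Hence the two theorems give the corresponding results of \cite{ZLP} on graphs of high chromatic number.

\begin{corollary}
Let $3\le r\le 2k$, and let $G$ be an $n$-vertex $C_{2k+1}$-free graph with $\chi(G)\ge r$. If $n\ge100k$, then $e(G)\le e(T_{n-r+1,2}\circ K_r)$, with equality exactly when $G$ is $T_{n-r+1,2}$ with a suspended $K_r$. If $n\ge202k$, then $\lambda(G)\le\lambda(T_{n-r+1,2}\circ K_r)$, with equality exactly when $G\cong T_{n-r+1,2}\circ K_r$.
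\end{corollary}

\subsection{A weighted stability theorem}

Given positive weights $\bm x=(x_v)_{v\in V}$ and a graph $G$ on $V$, define
\[
q(G):=\sum_{uv\in E(G)}x_ux_v .
\]
Theorems \ref{thm-edge} and \ref{thm-spec} are both quick consequences of the following result.

\begin{theorem}\label{thm-weight}
Let $k\ge2$ and $3\le r\le 2k$. Let $G\notin\mathcal G_{n,r}$ be a $C_{2k+1}$-free graph on a set $V$ of $n$ vertices, with positive weights such that
\begin{equation}\label{eq-hyp}
\sum_{v\in V}x_v=1,\qquad \max_{v\in V}x_v\le\frac1{100k},\qquad q(G)\ge0.24 .
\end{equation}
Then there is a graph $H\cong H(a,b,s)$ on $V$, with $r-1\le s\le 2k-1$, such that $G=H$ or $q(G)<q(H)$.
\end{theorem}

\paragraph{Our approach.}
The outline is due to Zou, Li and Peng \cite{ZLP}: find a dense bipartite subgraph, consider its block, study a shortest path of the wrong parity, and reattach the vertices off that path. They construct two nested dense subgraphs. They then go through five cases for the size, and five again for the spectral radius. Their tools include two pancyclicity theorems, three spectral lemmas from the literature, estimates on Perron entries, and two comparison lemmas proved in an appendix.

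Three changes shorten the argument. First, a single dense subgraph suffices, and it is obtained by maximizing one expression. Second, we compare $G$ directly with a graph $H(a,b,s)$, so the intermediate graphs need not remain $C_{2k+1}$-free or outside $\mathcal G_{n,r}$. Third, the weights are arbitrary and may be permuted. Thus the structural argument is carried out only once, and no lower bounds on Perron entries are needed.

\paragraph{More related background.}
The form $q$ is that of Motzkin and Straus \cite{MS}. Reattaching vertices to a heavier neighborhood is the degree majorization of Erd\H{o}s \cite{Erd}. It was used with Perron weights by Guiduli \cite{Gui} and by Li and Peng \cite{LP}. Moving edges to a heavier vertex is the operation of Wu, Xiao and Hong \cite{WXH}. The averaging that opens the proof of Lemma \ref{lem-core} comes from a standard proof of Mantel's theorem. Weighted forms of the Erd\H{o}s--Gallai theorem also appear in recent work on even cycles \cite{KLSWZ}.

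\paragraph{Organization.}
Section \ref{sec-pre} collects the tools, and Section \ref{sec-lem} contains the two structural lemmas. Theorem \ref{thm-weight} is proved in Section \ref{sec-weight}. Theorems \ref{thm-edge} and \ref{thm-spec} are deduced in Section \ref{sec-ded}.

\paragraph{Notation.}
For $U\subseteq V$, let $x(U)=\sum_{u\in U}x_u$ and $N_U(v)=N(v)\cap U$. The \emph{weighted degree} of $v$ is $D(v)=x(N(v))$. For disjoint sets $U$ and $W$, let $q(U,W)$ be the sum of $x_ux_w$ over the edges $uw$ with $u\in U$ and $w\in W$. The length of a path is its number of edges.

\section{Preliminaries}\label{sec-pre}

Besides the Perron--Frobenius theorem and the Rayleigh principle, we quote two classical results.

\begin{lemma}[Erd\H{o}s and Gallai \cite{EG}]\label{lem-EG}
A graph on $m$ vertices that contains no path on $2k$ vertices has at most $(k-1)m$ edges.
\end{lemma}

\begin{lemma}[Menger; see {\cite[Section 3.3]{Die}}]\label{lem-Menger}
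Let $U$ and $W$ be sets of at least two vertices in a $2$-connected graph. Then there are two vertex-disjoint paths, possibly of length $0$, each of which meets $U$ exactly in its first vertex and $W$ exactly in its last vertex.
\end{lemma}

Each case of the main proof ends with the following observation.

\begin{lemma}\label{lem-complete}
Let $G'$ be a graph on $V$ with positive vertex weights, and let $\emptyset\ne S\subseteq V$. Suppose that $G'-S$ is bipartite with nonempty parts, and that each vertex of $S$ has at most one neighbor outside $S$. Then some graph $H\cong H(a,b,|S|)$ on $V$ satisfies $q(G')\le q(H)$. The inequality is strict unless $G'-S$ is complete bipartite, $S$ is a clique, and each vertex of $S$ has a neighbor outside $S$.
\end{lemma}

\begin{proof}
Let $z$ be a heaviest vertex outside $S$. Replace each edge $uv$ with $u\in S$ and $v\notin S$ by $uz$. This does not decrease $q$. Then add all missing edges between the two parts and inside $S\cup\{z\}$. Each added edge increases $q$.
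\end{proof}

\section{Two structural lemmas}\label{sec-lem}

In this section and the next, $G$ is $C_{2k+1}$-free, $k\ge2$, and the weights satisfy (\ref{eq-hyp}). In particular, any $2k$ vertices have total weight at most $1/50$.

\subsection{A dense bipartite subgraph}

\begin{lemma}\label{lem-core}
There is a partition $V=X\cup Y\cup R$ with $0.18<x(X)\le x(Y)$ that has the following properties. We put $F=X\cup Y$, and call $X$ and $Y$ the sides.
\begin{itemize}
\item[\rm(a)] $x(N_Y(u))\ge\frac59x(Y)$ for all $u\in X$, and $x(N_X(u))\ge\frac59x(X)$ for all $u\in Y$.
\item[\rm(b)] Let $u,v\in F$ be distinct, and let $2\le j\le 2k$. Suppose that $j$ is even if $u,v$ lie on the same side, and odd otherwise. Then $G[F]$ contains a path of length $j$ from $u$ to $v$.
\item[\rm(c)] $G[F]$ is $2$-connected, both sides are independent, and no vertex has neighbors on both sides.
\item[\rm(d)] $D(v)<x(Y)$ for all $v\in R$.
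\end{itemize}
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality,
\[
\sum_{z\in V}x_z\sum_{v\in N(z)}x_vD(v)=\sum_{v\in V}x_vD(v)^2\ge\Big(\sum_{v\in V}x_vD(v)\Big)^2=4q(G)^2\ge0.2304 .
\]
So for some vertex $z$, the set $A=N(z)$ satisfies
\[
q(A,V\setminus A)+2q(G[A])=\sum_{v\in A}x_vD(v)\ge0.2304 .
\]
As $G$ is $C_{2k+1}$-free, $G[A]$ contains no path on $2k$ vertices. Put $\alpha=x(A)$. Applying Lemma \ref{lem-EG} to the sets $A_t=\{v\in A:x_v>t\}$, we obtain
\[
100k\,q(G[A])\le\sum_{uv\in E(G[A])}\min\{x_u,x_v\}=\int_0^\infty e(G[A_t])\,dt\le k\int_0^\infty|A_t|\,dt=k\alpha .
\]
Therefore $q(A,V\setminus A)\ge0.2304-0.02\alpha$.

Now choose disjoint sets $X,Y\subseteq V$, with $x(X)\le x(Y)$, that maximize
\[
\Phi(X,Y):=9q(X,Y)-5x(X)x(Y),
\]
and let $R=V\setminus(X\cup Y)$. Then
\[
4x(X)x(Y)\ge\Phi(X,Y)\ge\Phi(A,V\setminus A)\ge2.0736-5.18\alpha+5\alpha^2\ge2.0736-\frac{5.18^2}{20}>0.72 .
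\]
Hence $x(X)x(Y)>0.18$, and in particular $x(X)>0.18$. Removing a vertex from a side does not increase $\Phi$, which gives (a).

By (a), the common neighbors of two vertices of one side have weight at least $x(X)/9>1/50$ on the other side. So there are more than $2k$ of them. For (b), greedily choose a path of length $j-2$ that starts at $u$, alternates between the sides, and avoids $v$. It ends on the side of $v$, and an unused common neighbor joins its end to $v$.

The same common neighbors keep $G[F]$ connected after any one vertex is deleted. An edge inside a side would form a $C_{2k+1}$ with a path of length $2k$ from (b). A vertex of $R$ with neighbors on both sides would form one with a path of length $2k-1$. This proves (c).

Finally, $x(X)+\frac{13}9x(Y)\ge2\sqrt{\frac{13}9\cdot0.18}=2\sqrt{0.26}>1$, and so $x(R)<\frac49x(Y)$. Let $v\in R$. Its neighbors in $F$ lie on one side, and adding $v$ to the other side does not increase $\Phi$. Thus $x(N_F(v))\le\frac59x(Y)$, and (d) follows.
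\end{proof}

\subsection{Paths outside the bipartite subgraph}

Fix the partition of Lemma \ref{lem-core}. Adapting the terminology of \cite{ZLP}, we call a path with distinct ends in $F$ \emph{bad} if it has odd length and its ends lie on the same side, or it has even length and its ends lie on different sides. A vertex of $R$ is \emph{loose} if it has at most one neighbor in $F$.

\begin{lemma}\label{lem-bad}
If there is no bad path, then the block of $G$ containing $F$ is bipartite. If $P=v_0v_1\cdots v_\ell$ is a shortest bad path, then its inner vertices lie in $R$, and $\ell\ge2k$. Moreover, for $2\le i\le\ell-2$, the vertex $v_i$ is loose and $N_F(v_i)\subseteq\{v_0,v_\ell\}$.
\end{lemma}

\begin{proof}
Suppose that the block contains an odd cycle $C$. Lemma \ref{lem-Menger} gives two disjoint paths from $F$ to $C$. Joining them along either arc of $C$ gives two paths that have the same ends in $F$ and lengths of different parity. One of them is bad.

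Now let $P$ be a shortest bad path. An inner vertex in $F$ would split $P$ into two shorter paths, one of which is bad. If $\ell<2k$, then Lemma \ref{lem-core}(b) with $j=2k+1-\ell$ completes $P$ to a $C_{2k+1}$. So $\ell\ge 2k$.

Let $2\le i\le\ell-2$. Suppose that $v_i$ has a neighbor $u\in F\setminus\{v_0,v_\ell\}$. The paths $v_0\cdots v_iu$ and $uv_i\cdots v_\ell$ are shorter than $P$, and their lengths sum to $\ell+2$. So one of them is bad, a contradiction. Suppose next that $v_i$ is adjacent to both $v_0$ and $v_\ell$. Then these lie on the same side by Lemma \ref{lem-core}(c), so $\ell$ is odd. One of the shorter paths $v_0\cdots v_iv_\ell$ and $v_0v_i\cdots v_\ell$ has odd length and is bad, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-weight}}\label{sec-weight}

For $T\subseteq R$, form $G_T$ from $G$ by deleting all edges that meet $R\setminus T$ and then joining every vertex of $R\setminus T$ to all of $Y$. The graph $G_T-T$ is bipartite with parts $X\cup(R\setminus T)$ and $Y$. In $G_T$, the neighbors of a vertex $v\in T$ outside $T$ are exactly its original neighbors in $F$. By Lemma \ref{lem-core}(d),
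\begin{equation}\label{eq-clean}
q(G_T)-q(G)\ge\sum_{v\in R\setminus T}x_v\big(x(Y)-D(v)\big)\ge0,
\end{equation}
and $q(G_T)>q(G)$ unless $T=R$.

\medskip\noindent\textbf{Case 1.} There is no bad path.

The block $B$ containing $F$ is bipartite by Lemma \ref{lem-bad}. Since $B$ is a block, each component of $G-V(B)$ has at most one neighbor in $B$. As $G\notin\mathcal G_{n,r}$, there is a set $T$ of $r-1$ vertices outside $B$, and these vertices are loose. By (\ref{eq-clean}) and Lemma \ref{lem-complete}, we have $q(G)\le q(G_T)\le q(H)$ for some $H\cong H(a,b,r-1)$.

Suppose that $q(G)=q(H)$. Then $T=R$, so $G_T=G$ and $V(B)=F$. Also, $B$ is complete bipartite, and $T$ is a clique in which every vertex has a neighbor in $B$. Since $G[T]$ is connected, this neighbor is the same for all vertices of $T$. So $G$ itself has the required form, and we take $H=G$.

\medskip
In the remaining cases, let $P=v_0v_1\cdots v_\ell$ be a shortest bad path, so that $\ell\ge 2k$. We shall find $H\cong H(a,b,2k-1)$ with $q(G)<q(H)$. The vertices $v_1$ and $v_{2k}$ have no common neighbor outside the path $v_1\cdots v_{2k}$, since it would close a $C_{2k+1}$. The same holds for $v_0$ and $v_{2k-1}$ and the path $v_0\cdots v_{2k-1}$. In particular,
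\begin{equation}\label{eq-disj}
N_F(v_1)\cap N_F(v_{2k})=\emptyset\qquad\text{and}\qquad N_F(v_0)\cap N_F(v_{2k-1})=\emptyset .
\end{equation}

\medskip\noindent\textbf{Case 2.} $\ell\ge2k+1$.

Suppose first that $P$ has $2k-1$ loose inner vertices, and let $T$ consist of them. Then $T\ne R$, because $P$ has at least $2k$ inner vertices. So (\ref{eq-clean}) and Lemma \ref{lem-complete} give $q(G)<q(G_T)\le q(H)$.

Otherwise, Lemma \ref{lem-bad} shows that $\ell=2k+1$ and that neither $v_1$ nor $v_{2k}$ is loose. The sets $N_F(v_1)$ and $N_F(v_{2k})$ lie on the same side, and they are disjoint by (\ref{eq-disj}). Replacing $v_0$ and $v_\ell$ by other members of these sets gives a second shortest bad path, which shares no end with $P$. By Lemma \ref{lem-bad} for both paths, $v_2,\dots,v_{2k-1}$ have no neighbors in $F$.

Reversing $P$ if necessary, assume that $x_{v_1}\le x_{v_{2k}}$. Let $T=\{v_1,\dots,v_{2k}\}$. Obtain $G'$ from $G_T$ by replacing $v_1u$ with $v_{2k}u$ for each $u\in N_F(v_1)$. By (\ref{eq-disj}) these edges are new, so $q(G')\ge q(G_T)\ge q(G)$.

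Put $S=T\setminus\{v_{2k}\}$. The graph $G'-S$ is bipartite, because the neighbors of $v_{2k}$ outside $T$ lie on one side. In $G'$, the only possible neighbor of $S$ outside $S$ is $v_{2k}$. Moreover, $v_1$ is not adjacent to $v_{2k}$, since otherwise $v_0v_1v_{2k}v_\ell$ would be a shorter bad path in $G$. Hence Lemma \ref{lem-complete} gives $q(G')<q(H)$.

\medskip\noindent\textbf{Case 3.} $\ell=2k$.

We may assume that $v_0\in X$ and $v_{2k}\in Y$. Then $N_F(v_1)\subseteq X$ and $N_F(v_{2k-1})\subseteq Y$. Thus $v_1v_{2k}$ and $v_0v_{2k-1}$ are not edges. Neither is $v_0v_{2k}$, as $G$ is $C_{2k+1}$-free. Let $T=\{v_1,\dots,v_{2k-1}\}$.

In $G_T$, the neighbors of $v_{2k}$ off $P$ have weight at least $\frac59x(X)$, by Lemma \ref{lem-core}(a). The neighbors of $v_1$ off $P$ have weight at most $\frac49x(X)$, by (\ref{eq-disj}). The at most $2k$ neighbors of $v_1$ on $P$ have weight at most $\frac1{50}<\frac19x(X)$. The same estimates hold for $v_0$ and $v_{2k-1}$ with $Y$ in place of $X$. Therefore, in $G_T$,
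\[
D(v_{2k})>D(v_1)\qquad\text{and}\qquad D(v_0)>D(v_{2k-1}),
\]
and this remains true however the weights are permuted among the vertices of $P$.

Exchanging the weights of two nonadjacent vertices $u$ and $v$ changes $q$ by $(x_v-x_u)(D(u)-D(v))$. So, by at most two exchanges and without decreasing $q(G_T)$, we can arrange that
\[
x_{v_{2k}}\ge x_{v_1}\qquad\text{and}\qquad x_{v_0}\ge x_{v_{2k-1}} .
\]
These exchanges are harmless, since permuting the weights amounts to relabeling the vertices of the graph $H$ that we are about to find.

Obtain $G'$ from $G_T$ by replacing $v_1u$ with $v_{2k}u$ for each $u\in N_F(v_1)\setminus\{v_0\}$, and $v_{2k-1}u$ with $v_0u$ for each $u\in N_F(v_{2k-1})\setminus\{v_{2k}\}$. These edges are distinct and join $X$ to $Y$, and they are new by (\ref{eq-disj}). So $q(G')\ge q(G_T)$, and $G'-T$ is bipartite. Each vertex of $T$ now has at most one neighbor outside $T$: this holds for $v_1$ and $v_{2k-1}$ by construction, and for the others by Lemma \ref{lem-bad}. The edge $v_0v_{2k}$ is still missing, so Lemma \ref{lem-complete} gives $q(G')<q(H)$. Together with (\ref{eq-clean}), this finishes the proof. \qed

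\section{Proofs of Theorems \ref{thm-edge} and \ref{thm-spec}}\label{sec-ded}

\begin{proof}[\bf Proof of Theorem \ref{thm-edge}]
Suppose that $G\notin\mathcal G_{n,r}$, and give every vertex the weight $1/n$. Since $n\ge100k$ and $e(G)\ge(n-2k)^2/4\ge0.24n^2$, condition (\ref{eq-hyp}) holds. Let $H\cong H(a,b,s)$ be given by Theorem \ref{thm-weight}, and put $f(t)=\lfloor(n-t)^2/4\rfloor+\binom{t+1}2$. For $t<2k$ we have $f(t)-f(t+1)=\lfloor(n-t)/2\rfloor-t-1>0$. Hence
\[
e(H)=ab+\binom{s+1}2\le f(s)\le f(r-1)\le e(G).
\]
This excludes $q(G)<q(H)$, so $G=H$ and equality holds throughout. Thus $s=r-1$ and $|a-b|\le1$.
\end{proof}

For the spectral theorem we need one identity, which comes from the same equitable partition as in \cite[Appendix A]{ZLP}.

\begin{lemma}\label{lem-eq}
The spectral radius $\lambda$ of $H(a,b,s)$ satisfies $(\lambda^2-ab)(\lambda-s)(\lambda+1)=bs$.
\end{lemma}

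\begin{proof}
Scale the Perron vector so that its entry at the cut vertex is $1$. By symmetry, it takes a constant value $\beta$ on the part of size $b$, and a constant value $\gamma$ on the other $s$ vertices of the clique. On the rest of the part of size $a$, its value is $\alpha:=b\beta/\lambda$. The remaining eigenvalue equations are
\[
\lambda\beta=1+(a-1)\alpha,\qquad\lambda=\lambda\alpha+s\gamma,\qquad(\lambda-s+1)\gamma=1 .
\]
Multiplying the first by $b$ gives $(\lambda^2-ab)\alpha=b(1-\alpha)$. By the second, this becomes $(\lambda^2-ab)(\lambda-s\gamma)=bs\gamma$. Now divide by $\gamma$ and use $\lambda(\lambda-s+1)-s=(\lambda-s)(\lambda+1)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-spec}]
Write $\lambda_0=\lambda(T_{n-r+1,2}\circ K_r)$. Then $\lambda_0\ge\sqrt{a_0b_0}\ge a_0\ge n/2-k\ge100k$.

Suppose first that $G$ is connected and $G\notin\mathcal G_{n,r}$. Let $\bm x$ be its positive Perron vector, scaled to have sum $1$. Then
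\[
x_v=\frac{D(v)}{\lambda(G)}\le\frac1{100k}\qquad\text{and}\qquad q(G)=\frac{\lambda(G)}2\sum_{v\in V}x_v^2\ge\frac{\lambda(G)}{2n}\ge\frac14-\frac{k}{2n}>0.24 .
\]
Let $H\cong H(a,b,s)$ be given by Theorem \ref{thm-weight}. By the Rayleigh principle, either $G=H$ or $\lambda(G)<\lambda(H)$. In both cases $\lambda:=\lambda(H)\ge\lambda_0$, and so
\[
(\lambda-s)(\lambda+1)\ge\Big(\frac n2-3k\Big)\Big(\frac n2-k\Big)>2kn>bs .
\]
Lemma \ref{lem-eq} now gives $ab+1>\lambda^2\ge\lambda_0^2\ge a_0b_0$, whence $ab\ge a_0b_0$. Since $a+b=n-s\le a_0+b_0$ and $|a_0-b_0|\le 1$, this forces $s=r-1$ and $\{a,b\}=\{a_0,b_0\}$. Applying Lemma \ref{lem-eq} to both graphs, we get
\[
bs=(\lambda^2-a_0b_0)(\lambda-s)(\lambda+1)\ge(\lambda_0^2-a_0b_0)(\lambda_0-s)(\lambda_0+1)=b_0s .
\]
So $b=b_0$, that is, $H\cong T_{n-r+1,2}\circ K_r$. Then $\lambda(H)=\lambda_0\le\lambda(G)$, and therefore $G=H$.

If $G$ is disconnected, add bridges to obtain a connected graph $G^+$. This graph is $C_{2k+1}$-free, and $\lambda(G^+)>\lambda(G)\ge\lambda_0$. The connected case gives $G^+\in\mathcal G_{n,r}$. Since $\mathcal G_{n,r}$ is closed under deleting edges, $G\in\mathcal G_{n,r}$.
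\end{proof}

\section{Concluding remarks}

The constants in (\ref{eq-hyp}) were chosen so that one statement covers the whole range $n\ge100k$ of Theorem \ref{thm-edge}, and we have not optimized them. The bound $202k$ comes only from the estimate $x_v\le1/\lambda(G)$ for the Perron weights. It would be interesting to determine the least $n$, in terms of $k$ and $r$, from which Theorems \ref{thm-edge} and \ref{thm-spec} hold.

\end{document}
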